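# Tachyon-Free Vacua in Random Supergravity, With and Without Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the probability that a critical point of an $\mathcal N=1$ supergravity with $N$ complex scalars and a Gaussian random superpotential has no tachyons, allowing a nonzero F-term and counting each critical point once. For supersymmetric vacua, and at leading order in a small F-term, we give exact formulas for every $N$. For an arbitrary F-term and constant curvature, we show that at large $N$ the probability decays as $e^{-\mathcal O(N^2)}$, decays as $e^{-NI}$, or tends to one, and we determine the phase boundaries and the rate $I$. For a canonical Kähler potential we obtain the exponential abundance of metastable de Sitter vacua relative to tachyon-free supersymmetric vacua. Low-scale supersymmetry breaking contributes $4^{-N+o(N)}$, while the total is $e^{N\Sigma_{dS}+o(N)}$ with $-0.89<\Sigma_{dS}<-0.10$. Almost all de Sitter vacua of this ensemble therefore break supersymmetry at a high scale.

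## 1 Introduction

A critical point of a supergravity potential can describe a long-lived universe with positive vacuum energy only if it has no tachyons. With many fields this is a strong condition, and its frequency can be studied by treating the derivatives of the superpotential as random variables [2, 3, 4].

The sharpest result of this kind is due to Bachlechner, Marsh, McAllister and Wrase [1]. They showed that for Gaussian fermion masses of scale $m_{susy}$, the Hessian at a supersymmetric point is positive with probability

$$P_0=\exp\left(-2N^2|W|^2/m_{susy}^2\right).\tag{1.1}$$

This formula has two limitations. It describes a randomly drawn mass matrix, whereas a randomly drawn vacuum carries a Jacobian weight that is correlated with the smallest mass. It also requires $F=0$, so it reaches de Sitter space only through a model of the uplift.

Less is known for $F\neq0$. Denef and Douglas [3] found how metastability scales with a small F-term. Marsh, McAllister and Wrase [4] identified the destabilizing effect of the heavy fields on the sgoldstino, and fitted $P\propto\exp(-cN^p)$, with $p\approx1.5$ at generic points and $p\approx1.3$ near supersymmetry. Later estimates favor $p=2$ and $p=1$, respectively [5, 6], and [5] argued that metastable vacua are mostly supersymmetric or nearly so. Supersymmetric sectors coupled to separate breaking were studied in [7]. To our knowledge, neither the exponential rates nor the abundance of de Sitter vacua has been derived.

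In this work we remove both limitations of (1.1). Equation (3.4) gives the exact fraction of supersymmetric vacua that are tachyon-free. Equations (3.7) and (3.10) give the exact probability of metastability at leading order in $F$, for any $N\ge2$ and any Kähler potential. Equation (4.9) gives the large $N$ law at arbitrary $F$, including a region of strongly broken supersymmetry with no $e^{-N^2}$ suppression. Equations (5.4) and (5.5) count de Sitter vacua.

Jacobian-weighted counts of supersymmetric vacua go back to [2, 8], and [2] includes counts of tachyon-free flux vacua. The identification of a mean absolute determinant with an eigenvalue density is due to Fyodorov [9], and was applied to holomorphic sections in [10]. Our treatment of large determinants follows the general strategy of [11].

The paper is organized as follows. In §2 we define the ensemble and separate the sgoldstino from the other fields. In §3 we derive the finite $N$ formulas, in §4 the large $N$ law, and in §5 the abundance of de Sitter vacua. We conclude in §6. The appendices contain a Pfaffian computation and the error estimates.

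We set $M_{Pl}=1$ and rescale $W$ so that $m_{susy}=1$. The symbols $\gamma$ and $C$ denote positive constants independent of $N$.

## 2 The Hessian Matrix at a Critical Point

### 2.1 The ensemble and the counting measure

The potential is $V=e^K(F_i\bar F^i-3|W|^2)$. At the point of interest we choose $K=0$ and $K_{i\bar\jmath}=\delta_{ij}$. With $Z_{ij}=\mathcal D_iF_j$, $U_{ijl}=\mathcal D_i\mathcal D_jF_l$, $f^2=F_i\bar F^i$ and $w=|W|$, one has [3, 4]

$$\begin{aligned}\partial_iV&=Z_{ij}\bar F^j-2\bar WF_i,\qquad \partial^2_{ij}V=U_{ijl}\bar F^l-\bar WZ_{ij},\\ \partial^2_{i\bar\jmath}V&=(Z\bar Z)_{i\bar\jmath}+(f^2-2w^2)\delta_{ij}-F_i\bar F_{\bar\jmath}-R_{i\bar\jmath l\bar m}\bar F^lF^{\bar m}.\end{aligned}\tag{2.1}$$

We take the symmetric tensors $Z$ and $U$ to be independent of each other and of $(W,F)$. Their distinct entries are independent centered complex Gaussians, with

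$$\langle|Z_{ij}|^2\rangle=\frac{1+\delta_{ij}}N,\qquad\langle|U_{ijl}|^2\rangle=\frac{\upsilon^2}N\times(1,\ 2\text{ or }6)\tag{2.2}$$

for three, two or one distinct indices. The law of $Z$ is that of [1]. Unless stated otherwise, the curvature is $R_{i\bar\jmath l\bar m}=\kappa(\delta_{ij}\delta_{lm}+\delta_{im}\delta_{lj})$.

Let $\mathcal H$ be the Hessian, conditioned on $f$, $w$ and $\partial V=0$. For $f>0$ we define

$$\mathcal N_k=\big\langle|\det\mathcal H|^k\,\mathbf 1_{\mathcal H>0}\big\rangle,\qquad P_k=\frac{\mathcal N_k}{\langle|\det\mathcal H|^k\rangle},\qquad k=0,1.\tag{2.3}$$

Here $P_0$ is the probability considered in [1, 4]. By the Kac–Rice formula [12], $P_1$ is the fraction of critical points with given $f$ and $w$ that are tachyon-free. At $f=0$ the weight in $P_1$ is instead the Jacobian of the equations $F_i=0$.

### 2.2 The sgoldstino and the bulk

For $f>0$, choose $F_i=f\delta_{i1}$ and $W=w$. The critical point equation fixes $Z_{11}=2w$ and $Z_{1j}=0$ for $j>1$. The remaining block $Z'$, of size $n=N-1$, is unconstrained.

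To a complex symmetric matrix $B$ we associate the real symmetric matrix $\hat B=\sigma_3\otimes{\rm Re}\,B-\sigma_1\otimes{\rm Im}\,B$. It anticommutes with the matrix $J$ of multiplication by $i$. Let $M$ and $Y$ be the matrices associated to $Z'$ and to $(U_{ij1}/\upsilon)_{i,j>1}$, and set

$$\tau=\upsilon^2f^2,\qquad c=(1-\kappa)f^2-2w^2,\qquad a=2w^2-2\kappa f^2,\qquad r=\frac a{2\tau}.\tag{2.4}$$

In real coordinates, (2.1) becomes

$$\mathcal H=\begin{pmatrix}h&\mathcal B^T\\\mathcal B&H\end{pmatrix},\qquad\begin{aligned}H&=M^2-wM+\sqrt\tau\,Y+c,\qquad\mathcal B=\sqrt\tau\,(u,-Ju),\\h&=a+(\sqrt\tau\,b_1-2w^2)\sigma_3+\sqrt\tau\,b_2\sigma_1.\end{aligned}\tag{2.5}$$

The vector $u\in\mathbb R^{2n}$ comes from $U_{j11}$ and has components of variance $1/N$. The variables $b_1,b_2$ come from $U_{111}$ and have variance $3/N$. The objects $M,Y,u,b_1,b_2$ are independent. We call $H$ the bulk.

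Let $G=H^{-1}$ and $\tilde G=J^TGJ=(M^2+wM-\sqrt\tau Y+c)^{-1}$. The effective sgoldstino mass matrix is the Schur complement $S=h-\mathcal B^TG\mathcal B$:

$$\begin{aligned}S_{11}&=a-2w^2+\sqrt\tau\,b_1-\tau u^TGu,\\S_{22}&=a+2w^2-\sqrt\tau\,b_1-\tau u^T\tilde Gu,\\S_{12}&=\sqrt\tau\,b_2+\tau u^TGJu.\end{aligned}\tag{2.6}$$

With $b=b_1+ib_2$, its eigenvalues are $s\pm|\sqrt\tau\,b-z|$, where $z$ does not depend on $b$ and

$$s=a-\tfrac\tau2\,u^T(G+\tilde G)u.\tag{2.7}$$

Thus $\det\mathcal H=\det H\det S$, and $\mathcal H>0$ exactly when $H>0$ and $|\sqrt\tau\,b-z|<s$. On this event $s\le a$ and $\det S\le a^2$. For $a\le0$ there are no metastable points, which is the sgoldstino bound of [13]. We assume $a>0$ whenever $f>0$.

## 3 Exact Results at Finite N

### 3.1 Supersymmetric vacua

Let $\lambda_i$ be the singular values of $Z$, and put $\mu_i=N\lambda_i^2$ and $x=Nw^2$. As shown in [1], the $\mu_i$ are the eigenvalues of a real Wishart matrix built from $N\times(N+1)$ standard Gaussians. Their density is proportional to

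$$\prod_ie^{-\mu_i/2}\prod_{i<j}|\mu_i-\mu_j|.\tag{3.1}$$

The squared masses are $\lambda_i^2\pm w\lambda_i-2w^2$, so tachyons are absent when $\mu_{\min}>4x$. The Jacobian of $F_i=0$ is $N^{-N}\prod_i|\mu_i-x|$.

Shifting every $\mu_i$ by $4x$ in (3.1) gives

$$\Big\langle\prod_i|\mu_i-x|\,\mathbf 1_{\mu_{\min}>4x}\Big\rangle=e^{-2Nx}\Big\langle\prod_i(\mu_i+3x)\Big\rangle=N!\,e^{-2Nx}L_N^{(1)}(-3x),\tag{3.2}$$

where $L^{(\alpha)}_N$ is a Laguerre polynomial. The last step uses the mean $(N+1)!/(N+1-j)!$ of a $j\times j$ principal minor of the Wishart matrix.

Without the indicator, $x$ acts as one more eigenvalue in (3.1). The average is therefore proportional to $e^{x/2}\rho_{N+1}(x)$, where $\rho_{N+1}$ is the one-point function for $N+1$ eigenvalues. The constant follows from $\rho_{N+1}(0)=(N+1)/2$. With $\psi_j=e^{-x/2}L_j(x)$, Appendix A gives

$$\begin{aligned}D_N(x)&\equiv\frac1{N!}\Big\langle\prod_i|\mu_i-x|\Big\rangle=2e^{x/2}\rho_{N+1}(x)\\&=2e^{-x/2}\sum_{j=0}^NL_j(x)^2-L_N^{(1)}(x)\Big[\psi_{N+1}(x)+\frac12\int_0^x\psi_{N+1}\Big].\end{aligned}\tag{3.3}$$

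The fraction of supersymmetric vacua with no tachyons is therefore, for every $N$,

$$\boxed{P_1=e^{-2N^2w^2}\,\frac{L_N^{(1)}(-3Nw^2)}{D_N(Nw^2)}.}\tag{3.4}$$

The correction to (1.1) survives at large $N$. At fixed $y=Nw$, the limit $j^{-\alpha}L_j^{(\alpha)}(\zeta/j)\to\zeta^{-\alpha/2}J_\alpha(2\sqrt\zeta)$ gives

$$P_1\to\frac{e^{-2y^2}\,I_1(2\sqrt3\,y)/(\sqrt3\,y)}{2J_0(2y)^2+2J_1(2y)^2-J_0(2y)J_1(2y)/y}=1-\frac5{12}y^4+\ldots\tag{3.5}$$

The probability of a tachyon thus starts at order $y^4$, whereas (1.1) gives $2y^2$.

The Jacobian also changes the integrated frequency. Suppose $W$ is uniform in a disc $w\le w_0$, with $0<w_0\le2$. The integral of $e^{-2Nx}L_N^{(1)}(-3x)$ is of order one. By the Marčenko–Pastur law, the integral of $D_N$ is $e^{Nw_0^2/2+o(N)}$. The tachyon-free fraction is therefore $e^{-Nw_0^2/2+o(N)}$, in place of the estimate $1/N^2$ in [1].

### 3.2 Weakly broken supersymmetry

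Now fix $N\ge2$ and let $f\to0$ with $w/f$ fixed, so that $r$ is constant. Almost surely,

$$H\to M^2,\qquad z=\mathcal O(\tau),\qquad\frac s\tau\to2(r-t),\qquad t\equiv\tfrac12|M^{-1}u|^2.$$

Stability confines $b$ to a shrinking disc near the origin, where its density is $N/6\pi$. We integrate $(s^2-|\sqrt\tau b-z|^2)^k$ over this disc. The bound $s\le a$ justifies dominated convergence, and we find

$$\mathcal N_k=\frac{N\,\tau^{2k+1}}{6(k+1)}\Big\langle|\det Z'|^{4k}\,[2(r-t)]_+^{2k+2}\Big\rangle\,(1+o(1)).\tag{3.6}$$

The determinant of $\mathcal H$ is a polynomial in $f$ with leading term $-\tau|b|^2|\det Z'|^4$. Hence $\langle|\det\mathcal H|\rangle\sim(6\tau/N)\langle|\det Z'|^4\rangle$. Let $q_p$ be the density of $t$ under the weight $|\det Z'|^{2p-2}$. Then

$$\boxed{P_0\sim\frac{2N\tau}3\int_0^r(r-t)^2q_1(t)\,dt,\qquad P_1\sim\frac{2N^2\tau^2}9\int_0^r(r-t)^4q_3(t)\,dt.}\tag{3.7}$$

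To find $q_p$, rescale so that $Z'$ has off-diagonal variance 1 and $u$, viewed as a complex vector, has variance 2. Then $2t=|v|^2$ with $v=Z'^{-1}u$. Changing variables from $u$ to $v$ gives the density

$$(2\pi)^{-n}\,\frac{\big\langle|\det Z'|^{2p}e^{-|Z'v|^2/2}\big\rangle}{\langle|\det Z'|^{2p-2}\rangle}.$$

By unitary invariance we may take $v=\sqrt{2t}\,e_n$. The exponential then changes the variance of $Z'_{jn}$ to $1/(1+t)$ and that of $Z'_{nn}$ to $2/(1+2t)$. It also produces a factor $(1+t)^{1-n}(1+2t)^{-1}$.

Multiply the last row and column by $\sqrt{1+t}$. This restores the original law, except that the corner entry has variance $2(1+\epsilon)$, with $\epsilon=t^2/(1+2t)$. Averaging over the excess noise gives, for the moment of the determinant,

$$(1+t)^{-2p}\sum_{j=0}^p\binom pj^2j!\,(2\epsilon)^j\,\mathsf m_{p,j},\qquad\mathsf m_{p,j}=\big\langle|\Delta_n|^{2p-2j}|\Delta_{n-1}|^{2j}\big\rangle,\tag{3.8}$$

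where $\Delta_j$ is the leading $j\times j$ minor.

For integers $m_1\ge\dots\ge m_n\ge1$, let $\Delta_{\mathbf m}=\Delta_1^{m_1-m_2}\cdots\Delta_n^{m_n}$. The Cayley identity for symmetric matrices [14, Ch. VII] reads

$$\det\big[(1+\delta_{ij})\partial_{ij}\big]\Delta_{\mathbf m}=\prod_{i=1}^n(2m_i+n-i)\,\Delta_{\mathbf m-\mathbf 1}.$$

The operator on the left is the Gaussian adjoint of multiplication by $\Delta_n$. The same product therefore equals $\langle|\Delta_{\mathbf m}|^2\rangle/\langle|\Delta_{\mathbf m-\mathbf 1}|^2\rangle$. Iterating, with $(\cdot)_j$ the rising factorial,

$$\frac{\mathsf m_{p,0}}{\mathsf m_{p-1,0}}=\frac{\Gamma(n+2p)}{\Gamma(2p)},\qquad\frac{\mathsf m_{p,j}}{\mathsf m_{p,0}}=\frac{(p-j)!\,j!}{2^j\,p!\,(N/2)_j}.\tag{3.9}$$

Collecting the factors, we obtain

$$q_p(t)=\frac{\Gamma(n+2p)}{\Gamma(n)\Gamma(2p)}\,\frac{t^{n-1}}{(1+t)^{n+2p-1}(1+2t)}\sum_{j=0}^p\frac{p!}{(p-j)!\,(N/2)_j}\Big(\frac{t^2}{1+2t}\Big)^j.\tag{3.10}$$

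Any other fixed curvature tensor changes $H$ and $\mathcal B$ only at order $f^2$. Equations (3.7) and (3.10) therefore hold for every Kähler potential, with $a=2w^2-R_{1\bar11\bar1}f^2$.

The powers of $f$ in (3.7) agree with [3]. The coefficients are $[r/(1+r)]^N$ times a power of $N$. For $\kappa=0$ and $\upsilon=1$ this suppression is

$$\Big(\frac{|W|^2}{|W|^2+F^2}\Big)^N,$$

which equals $4^{-N}$ at zero cosmological constant.

## 4 Stability at Large N

We now fix $f>0$ and $w$, and let $N\to\infty$. The estimates that justify the limits are in Appendix B.

### 4.1 The bulk spectrum

The pair $(M,Y)$ converges to a pair $(\mathsf x,\mathsf y)$ of free standard semicircular variables, whose trace we denote by ${\rm tr}$. From now on $H$, $G$ and $\tilde G$ inside ${\rm tr}$ denote the limiting operators. We will need the determinant of

$$\mathsf L=\mathsf x^2+\sigma(\sqrt\tau\,\mathsf y-w\,\mathsf x)+c+\Theta\tag{4.1}$$

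in two cases. The first is $\sigma=1$, $\Theta=0$, for which $\mathsf L=H$. In the second, $\sigma=\sigma_3$ and $\Theta$ is a nonnegative $2\times2$ matrix.

Take entrywise traces $Q={\rm tr}\,\mathsf L^{-1}$, $X={\rm tr}\,\mathsf x\mathsf L^{-1}$ and $T={\rm tr}\,\mathsf x^2\mathsf L^{-1}$. Integration by parts for semicircular variables [15], together with $\mathsf L\mathsf L^{-1}=1$, gives

$$\begin{gathered}X+XQ+QX=wQ\sigma Q,\qquad T(1+Q)=Q-X^2+wX\sigma Q,\\T-w\sigma X-\tau\sigma Q\sigma Q+(c+\Theta)Q=1.\end{gathered}\tag{4.2}$$

The first two equations give $T=Q(1+Q)^{-1}+XQ^{-1}X$. What remains are the stationarity conditions in $X$ and $Q$ of

$$\Phi={\rm Tr}\Big[(c+\Theta)Q-1+\ln(1+Q^{-1})-\tfrac\tau2(\sigma Q)^2-w\sigma X+XQ^{-1}X+\tfrac12(XQ^{-1})^2\Big].\tag{4.3}$$

On the solution continued from $c=+\infty$ we have $\Phi={\rm Tr}\,{\rm tr}\ln\mathsf L$. Indeed, both sides have $c$-derivative ${\rm Tr}\,Q$, and their difference vanishes as $c\to\infty$.

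In the scalar case write $g=Q={\rm tr}\,G$. Eliminating $X=wg^2/(1+2g)$ leaves

$$c=\mathcal C(g)\equiv\tau g+\frac1{g(1+g)}+\frac{w^2g(1+g)}{(1+2g)^2},\tag{4.4}$$

$$\ell\equiv{\rm tr}\ln H=\Phi(g)=cg-1+\ln\Big(1+\frac1g\Big)-\frac{\tau g^2}2-\frac{w^2g^2}{2(1+2g)}.\tag{4.5}$$

The expression

$$(1+2g)^3\mathcal C'(g)=\tau(1+2g)^3+w^2-\Big(4+\frac1{g(1+g)}\Big)^2$$

increases from $-\infty$ to $+\infty$ on $g>0$. So $\mathcal C$ has a single critical point $g_*$, which is its minimum. Put

$$c_*=\min_{g>0}\mathcal C(g).\tag{4.6}$$

The branch $g(c)<g_*$ is real analytic for $c>c_*$ and singular at $c_*$. A Stieltjes transform first becomes singular at the edge of the spectrum, so the limiting bulk spectrum begins at $c-c_*$.

Since $\Phi'(g)=c-\mathcal C(g)$, the value $\ell$ is the minimum of $\Phi$ on $(0,g_*]$. For $\tau=w=0$ we write

$$\ell_0(c)={\rm tr}\ln(\mathsf x^2+c)=\min_{g>0}\big[cg-1+\ln(1+1/g)\big].$$

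### 4.2 Fluctuations of the sgoldstino masses

If $c<c_*$, a finite fraction of the bulk eigenvalues must move in order to remove the tachyons. If $c>c_*$, the bulk is typically positive and only $S$ is at risk.

For $\alpha,\beta\ge0$, positivity of $S$ implies $\alpha S_{11}+\beta S_{22}>0$. At fixed $H>0$, the Gaussian integrals over $u$ and $b_1$ give

$$\Big\langle e^{\frac N{2\tau}(\alpha S_{11}+\beta S_{22})}\Big\rangle=\frac{\exp N\Big[r(\alpha+\beta)-\frac{w^2}\tau(\alpha-\beta)+\frac3{8\tau}(\alpha-\beta)^2\Big]}{\det(1+\alpha G+\beta\tilde G)^{1/2}}.\tag{4.7}$$

This leads to the rate $I=\max_{\alpha,\beta\ge0}\mathcal J$, where

$$\mathcal J={\rm tr}\ln(1+\alpha G+\beta\tilde G)-r(\alpha+\beta)+\frac{w^2}\tau(\alpha-\beta)-\frac3{8\tau}(\alpha-\beta)^2.\tag{4.8}$$

The first term of (4.8) equals $\Phi-2\ell$, with $\Phi$ given by (4.3) for $\sigma=\sigma_3$ and

$$\Theta=\begin{pmatrix}\alpha&\sqrt{\alpha\beta}\\\sqrt{\alpha\beta}&\beta\end{pmatrix}.$$

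The rate is thus determined by an explicit finite-dimensional problem. The function $\mathcal J$ is concave and vanishes at the origin. Its gradient there shows that $I=0$ exactly when $a\ge2w^2+2\tau g$.

In Appendix B.2 we show that the bound from (4.7) is attained, and that the Jacobian does not change the rate. For both $k=0$ and $k=1$,

$$\boxed{\begin{aligned}&e^{-CN^2}\le P_k\le e^{-\gamma N^2}&&\text{if }c<c_*,\\&P_k=e^{-NI+o(N)}&&\text{if }c>c_*,\\&P_k\to1&&\text{if }c>c_*\text{ and }a>2w^2+2\tau g.\end{aligned}}\tag{4.9}$$

For $c>c_*$ we also have $\mathcal N_1=e^{N(2\ell-I)+o(N)}$.

Off the boundary $c=c_*$, the exponent $p$ of §1 is therefore 1 or 2 whenever the probability decays exponentially. For $\kappa=0$ we have $a=2w^2$, so $I>0$ throughout. The third regime requires $\kappa<0$.

At small $f$, with $w/f$ fixed, $c=\mathcal O(f^2)$ while $c_*$ is of order $f^{4/3}$. The limit of §3.2 therefore does not commute with $N\to\infty$.

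### 4.3 Closed-form bounds on the rate

Jensen's inequality bounds the first term of (4.8) by $\ln[1+(\alpha+\beta)g]$. Maximizing separately over $\alpha+\beta$ and $\alpha-\beta$ gives

$$I\le\frac rg-1-\ln\frac rg+\frac{2w^4}{3\tau}\qquad(r\le g).\tag{4.10}$$

Operator convexity of the inverse gives

$$G+\tilde G\ge2(M^2+c)^{-1}.\tag{4.11}$$

Choosing $\alpha=\beta$ with $c+2\alpha=1/[r(1+r)]$ then gives

$$I\ge\ln\Big(1+\frac1r\Big)-1+rc-\ell_0(c)\qquad\big(c\,r(1+r)\le1\big).\tag{4.12}$$

## 5 The Abundance of de Sitter Vacua

To compare different values of $f$ and $w$ we need a globally defined ensemble. We take the flat version of the ensemble of [8]:

$$K=\sum_i|\phi_i|^2,\qquad W=\frac1{\sqrt N}\sum_{\mathbf j\in\mathbb N^N}\xi_{\mathbf j}\frac{\phi^{\mathbf j}}{\sqrt{\mathbf j!}},\tag{5.1}$$

with independent standard complex Gaussians $\xi_{\mathbf j}$. This realizes (2.2) with $\kappa=0$ and $\upsilon=1$, and $W$ and the $F_i$ are independent with variance $1/N$.

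The law of $V$ is translation invariant, and correlations decay as a Gaussian in the distance. By the ergodic theorem, the mean densities below are also, almost surely, the numbers of vacua per unit volume in a single landscape.

### 5.1 The density of vacua

The variable $x=Nw^2$ has density $e^{-x}$, and the density of $F$ at zero is $(N/\pi)^N$. Integrating (3.2) gives the exact density of tachyon-free supersymmetric vacua:

$$\varrho_{susy}=\frac{N!}{3\pi^N}\Big[\Big(\frac{2N+4}{2N+1}\Big)^{N+1}-1\Big].\tag{5.2}$$

The bracket tends to $e^{3/2}-1$.

Given $W$ and $F\ne0$, the gradient $\partial V$ is a nondegenerate Gaussian vector. Its density at zero is $\frac12(N/\pi f^2)^Ne^{-2Nw^2}$. The Kac–Rice formula then gives the density of metastable de Sitter vacua:

$$\varrho_{dS}=\frac{N^{2N+1}}{2\pi^N\Gamma(N)}\int_{f^2>3w^2}\frac{df^2\,dw^2}{f^2}\,e^{-N(f^2+3w^2)}\,\mathcal N_1(f,w).\tag{5.3}$$

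The prefactor is $e^{2N+o(N)}\varrho_{susy}$.

By (4.4), the condition $c\ge c_*$ requires $f^2\ge1/[g(1-g^2)]$ for some $g\in(0,1)$. It therefore requires

$$f^2\ge f_*^2\equiv\frac{3\sqrt3}2.$$

Only two regions contribute to (5.3) at exponential order: a neighborhood of $f=0$, and the region $c\ge c_*$. They are evaluated in Appendix B.3. For every fixed $0<f_0<f_*$, the first gives

$$\boxed{\frac{\varrho_{dS}(f\le f_0)}{\varrho_{susy}}=4^{-N+o(N)}.}\tag{5.4}$$

The second gives $e^{N\Sigma_{dS}+o(N)}$, where $\Sigma_{dS}$ is the supremum of $\Sigma\equiv2+2\ell-f^2-3w^2-I$. We show next that $\Sigma_{dS}>-\ln4$, so this region dominates:

$$\boxed{\lim_{N\to\infty}\frac1N\ln\frac{\varrho_{dS}}{\varrho_{susy}}=\Sigma_{dS}=\sup_{c>c_*,\ f^2>3w^2}\big(2+2\ell-f^2-3w^2-I\big).}\tag{5.5}$$

### 5.2 High-scale versus low-scale breaking

For a lower bound, take $w^2=1/8$ and $f^2=617/192$. Then $g=1/2$ solves (4.4), and $\mathcal C'(1/2)=f^2-32/9+1/64<0$, so this is the correct branch. Equation (4.5) gives $\ell>1.1708$. Equation (4.10), with $r/g=48/617$, gives $I<1.6348$. Hence

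$$\Sigma_{dS}>-0.89>-\ln4.$$

For an upper bound we distinguish three cases.

If $f^2\ge7$, we use $\ell\le\ln(1+c)\le\ln(1+f^2)$ and $I\ge0$. These give $\Sigma\le2\ln8-5<-0.8$.

If $f^2\le7$, then $\mathcal C'(1/3)=f^2+\frac{27}{125}w^2-\frac{135}{16}<0$. So $g_*>1/3$ and $\ell\le\Phi(1/3)$, which gives

$$\Sigma\le\ln16-\tfrac49f^2-\tfrac{22}5w^2-I.\tag{5.6}$$

For $w^2\ge1/2$, this is below $-0.5$, because $f\ge f_*$.

There remains $f^2\le7$ with $w^2\le1/2$. Positivity of the bulk requires

$$f^2\ge\frac1{g(1-g^2)}+\frac{2w^2}{1-g}.$$

The right side is at least $f_*^2+3w^2$ when $g\ge1/3$. It is at least $27/8+2w^2$, which is larger, when $g\le1/3$. Thus $f^2\ge f_*^2+3w^2$. It follows that $r=w^2/f^2<1/8$, that $rc\ge\frac34w^2$, and that (4.12) applies. Using $\ell_0(c)\le c/4-1+\ln5$ in (4.12) and inserting the result in (5.6), we find

$$\Sigma\le\ln80-\frac7{36}f_*^2-\frac{187}{30}w^2+\ln\frac{w^2}{f_*^2+4w^2}.\tag{5.7}$$

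The right side is concave in $w^2$. At $w^2=2/15$ it is less than $-0.110$, and its slope lies between $-0.011$ and $0$. It is therefore below $-0.108$ everywhere. Altogether,

$$-0.89<\Sigma_{dS}<-0.10.\tag{5.8}$$

Metastable de Sitter vacua are thus exponentially rarer than tachyon-free supersymmetric ones, but their suppression is only exponential in $N$. Among them, the fraction with $f\le f_0<f_*$ is at most $e^{-0.49N}$ at large $N$. This is the opposite of the behavior argued for in [5], for a related ensemble.

## 6 Conclusions

We have extended the tachyon-free probability of [1] to the counting measure on vacua and to nonzero F-terms. The results are exact in $N$ at $F=0$ and at leading order in $F$. At arbitrary $F$ they are exact to exponential order in $N$ wherever the bulk is positive.

A sufficiently large F-term lifts the whole bulk spectrum, through the soft mass $F^2-2|W|^2$. Stability then depends only on the $\mathcal O(N)$ couplings of the sgoldstino. In the ensemble (5.1) this mechanism produces almost all de Sitter vacua, which have $F^2\gtrsim\frac{3\sqrt3}2m_{susy}^2M_{Pl}^2$.

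All our results assume Gaussian couplings and concern perturbative stability. Section 4 assumes constant curvature and §5 a flat field space, so their rates should not be compared directly with the fits of [4], where the curvature is also random. The constant $\Sigma_{dS}$ is determined by (4.3), (4.8) and (5.5). We have bounded it but have not evaluated it numerically.

## A The one-point function

The density of the ensemble (3.1) is a known case of [16]. We give a short derivation of the form (3.3).

Let there be $\nu=N+1$ eigenvalues. Put $\varphi_j=(-1)^j\psi_j$ and $\Omega=\sum_{j<\nu}\varphi_j$. The identity $(\psi_j-\psi_{j+1})'=\frac12(\psi_j+\psi_{j+1})$ gives

$$\int_0^x\varphi_j=2-2\varphi_j-4\sum_{l<j}\varphi_l.\tag{A.1}$$

Define $\chi_l(x)=\int_0^\infty{\rm sgn}(x-y)\varphi_l(y)\,dy$. By orthonormality of the $\varphi_j$,

$$A_{jl}\equiv\int_0^\infty\varphi_j\chi_l=4\,{\rm sgn}(j-l),\qquad\chi_l=2-4\Omega+\sum_{j<\nu}A_{jl}\varphi_j.$$

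For even $\nu$, de Bruijn's formula expresses the normalization of (3.1) as a constant times ${\rm Pf}\,A$. Varying the weight gives

$$\rho_\nu=\sum_{j,l}\chi_l(A^{-1})_{lj}\varphi_j,\qquad(A^{-1})_{lj}=\tfrac14(-1)^{l+j}{\rm sgn}(l-j).$$

For odd $\nu$, the same formula holds with $A$ bordered to size $\nu+1$. The extra index is assigned $\varphi=0$ and $\chi=-2$. In both cases the sums give

$$\rho_\nu=\sum_{j<\nu}\psi_j^2+(-1)^\nu\big(\Omega-\tfrac12\big)\sum_{j<\nu}\psi_j.$$

Finally, $\sum_{j<\nu}\psi_j=e^{-x/2}L_N^{(1)}(x)$. Using (A.1) with $j=\nu$ to eliminate $\Omega$ yields (3.3).

## B Large N estimates

### B.1 Convergence and concentration

We use three facts.

(i) For independent GOE matrices, the normalized traces and operator norms of polynomials converge almost surely to those of free semicircular variables [17]. The real and imaginary parts of $Z'$ and $U_{ij1}$ are such matrices. Since $\sigma_1^2=\sigma_3^2=1$, every noncrossing contraction in a word in $M$ and $Y$ is a scalar. Hence $(M,Y)\to(\mathsf x,\mathsf y)$ in the same sense.

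(ii) Consider a self-adjoint polynomial in $M$ and $Y$, possibly with matrix coefficients. The normalized trace of a Lipschitz function of it, constant outside a compact set, deviates from its limit by a fixed amount with probability at most $e^{-\gamma N^2}$.

To see this, clip the spectra of $M$ and $Y$ to $[-3,3]$. Clipping is a contraction in the Hilbert–Schmidt norm, so the trace becomes $CN^{-1/2}$-Lipschitz and Gaussian concentration applies [18]. The same concentration shows that clipping changes each matrix by rank at most $\varepsilon N$, except with probability $e^{-\gamma N^2}$. Such a change alters the trace by $\mathcal O(\varepsilon)$.

(iii) For large $L$, the probability that any of $\|M\|,\|Y\|,|u|,|b|$ exceeds $L$ is at most $e^{-\gamma L^2N}$. The second moments of $\det\mathcal H$ and $\det H$ are at most $C^N$. By the Cauchy–Schwarz inequality, large norms may therefore be discarded at any prescribed exponential rate.

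These estimates are uniform on compact sets of parameters.

### B.2 The three regimes

**The denominator.** For a standard complex Gaussian $\zeta$, the mean of $\big|s^2-|\zeta-z|^2\big|$ is bounded below uniformly in $s$ and $z$. This follows by testing against a bounded radial function of $\zeta$ with mean zero. Applying it to the successive $2\times2$ Schur complements of $\mathcal H$, with $\zeta\propto U_{jj1}$, gives

$$\langle|\det\mathcal H|\rangle\ge(\gamma\tau/N)^N.$$

For $c>c_*$, applying it only to $S$ and using (i) gives $\langle|\det\mathcal H|\rangle\ge e^{2N\ell-o(N)}$. For the reverse bound, raise the absolute values of the eigenvalues of $\mathcal H$ to a floor smaller than $c-c_*$, and use interlacing with (ii) and (iii). This gives $\langle|\det\mathcal H|^j\rangle\le e^{2jN\ell+o(N)}$ for $j=1,2$.

**The case $c<c_*$.** The limiting spectrum has weight on the negative axis, so (ii) gives $P_0\le e^{-\gamma N^2}$. Cauchy–Schwarz and the lower bound on the denominator give the same estimate for $P_1$.

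Conversely, shift $Z'$ by a large fixed multiple of the identity and $b_1$ by $2w^2/\sqrt\tau$. Then $H$ is large and $S$ is close to $a$, so $\mathcal H$ is uniformly positive with probability tending to one. The shifts have relative entropy $\mathcal O(N^2)$, which gives $P_k\ge e^{-CN^2}$.

**The upper bound for $c>c_*$.** On the event $H>0$, replacing $c$ by $c+\varepsilon$ increases both $\det H$ and $S$. After this replacement,

$$\det(1+\alpha G+\beta\tilde G)=\frac{\det\mathsf L}{(\det H)^2}$$

involves only polynomial matrices bounded below by $\varepsilon$. Facts (ii) and (iii) therefore apply to its logarithm. Using $\det S\le a^2$ and Markov's inequality with (4.7), we get

$$\mathcal N_k\le a^{2k}\exp\Big[N(2k\ell-I)\big|_{c\to c+\varepsilon}+o(N)\Big].\tag{B.1}$$

This holds whenever $c+\varepsilon>c_*$. Letting $\varepsilon\to0$ gives the upper bound.

**The lower bound for $c>c_*$.** Let $S'$ be $S$ with $a$ replaced by $a-2\eta>0$, and let $(\alpha,\beta)$ maximize the corresponding $\mathcal J$. A maximizer exists because $\mathcal J\to-\infty$ at infinity.

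Condition on a typical pair $(M,Y)$, for which $H$ is uniformly positive by (i). Tilt the law of $(u,b)$ by the exponential in (4.7). The tilted variables are Gaussian, and $u$ has covariance $N^{-1}(1+\alpha G+\beta\tilde G)^{-1}$. The entries of $S'$ then have variance $\mathcal O(1/N)$.

The means of $S'_{11}$ and $S'_{22}$ tend to $-2\tau\partial_\alpha\mathcal J$ and $-2\tau\partial_\beta\mathcal J$. At a constrained maximum these limits are nonnegative, and $\alpha\,\partial_\alpha\mathcal J=\beta\,\partial_\beta\mathcal J=0$.

The mean of $S'_{12}$ is

$$\frac\tau N\,{\rm Tr}\big[GJ(1+\alpha G+\beta\tilde G)^{-1}\big].$$

It is odd under complex conjugation of $Z'$ and $U$, which preserves their law. It is also Lipschitz on the typical set, so it tends to zero by Gaussian concentration.

With tilted probability tending to one, we therefore have $S\ge\eta$ and $\alpha S'_{11}+\beta S'_{22}=o(1)$. Undoing the tilt gives $\mathcal N_k\ge e^{N(2k\ell-\mathcal J)-o(N)}$. The rate $I$ is convex and finite in $a>0$, hence continuous, so we may let $\eta\to0$.

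**The case $a>2w^2+2\tau g$.** Without any tilt, $S$ concentrates on ${\rm diag}(a-2w^2-2\tau g,\ a+2w^2-2\tau g)$, which is positive. The smallest eigenvalue of $H$ concentrates on $c-c_*$. Gaussian concentration gives $1-P_0\le e^{-\gamma N}$. The second moment bound on $\det\mathcal H$ then gives $1-P_1\le e^{-\gamma N/2+o(N)}$.

This completes the derivation of (4.9).

### B.3 The integral over $f$ and $w$

In the de Sitter region, $0<c\le f^2$ and $r\le1/3$. The matrices $H$ and $J^THJ$ have equal determinants and average $M^2+c$. On $H>0$, concavity of $\ln\det$ therefore gives $\det H\le\det(M^2+c)$.

By (2.7) and (4.11), stability also requires $u^T(M^2+c)^{-1}u<2r$. For every $N$ and every $\alpha\ge0$, Markov's inequality gives

$$\mathcal N_1\le a^2e^{2Nr\alpha}\Big\langle\det(M^2+c)^{3/2}\det(M^2+c+2\alpha)^{-1/2}\Big\rangle.\tag{B.2}$$

The factor $a^2=4w^4$ makes (5.3) integrable at the origin.

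**Large $f$ and small $r$.** With $\alpha=0$, (B.2) gives $\mathcal N_1\le a^2[C(1+f^2)]^{2N}$, so large $f$ is negligible. At bounded $f$, taking $\alpha$ large shows that the region $r\le1/\alpha$ is negligible at any prescribed rate.

**Small $f$, upper bound.** For $f\le\varepsilon$, take $2\alpha=9/4$, for which $\ell_0(9/4)=\ln4-\frac14$. The contribution to $\varrho_{dS}/\varrho_{susy}$ has exponent at most

$$3[1+\ell_0(\varepsilon^2)]-\ln4,$$

which tends to $-\ln4$ as $\varepsilon\to0$. The range $\varepsilon\le f\le f_0<f_*$ is suppressed by $e^{-\gamma N^2}$.

**Small $f$, lower bound.** Fix $0<r'<1/3$. Restrict (5.3) to $N^{-4}\le f\le2N^{-4}$, and to $r$ in a fixed closed subinterval of $(r',1/3)$.

With probability tending to one, $M^2\ge N^{-3}$ by (3.1), and $\|M\|,\|Y\|\le3$. Also $\ln\det M^2=-2N+o(N)$, because a Wishart determinant is a product of independent $\chi^2$ variables. On this event $H=M^2(1+\mathcal O(1/N))$ as a quadratic form.

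Tilt $u$ by $\exp(-N\alpha|M^{-1}u|^2)$, with $2\alpha=1/[r'(1+r')]$. Then $|M^{-1}u|^2$ concentrates on $2r'$, at an exponential cost

$$\ell_0(2\alpha)+1-2\alpha r'=\ln(1+1/r').$$

We now have $s\ge\gamma\tau$ and $z=\mathcal O(\tau)$. The remaining condition on $b$, the factor $\det S$ and the volume of the region cost only powers of $N$. The contribution to $\varrho_{dS}/\varrho_{susy}$ is therefore at least $(1+1/r')^{-N}e^{-o(N)}$. Letting $r'\to1/3$ proves (5.4).

**The remaining compact region.** Points with $c$ below $c_*$ by a fixed amount contribute at most $e^{-\gamma N^2}$. At all other points (B.1) applies uniformly.

Since $\Theta\ge0$, we have $0\le\partial_c\Phi={\rm Tr}\,Q\le2g\le2g_*$ for the $2\times2$ problem. Also $\partial_c\ell=g$. Thus $\ell$ and $I$ are Lipschitz in $c$, locally uniformly in the other parameters, and extend continuously to $c=c_*$. On that boundary $g_*<1$, so each boundary point is a limit of points with larger $f$ and $c>c_*$.

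Letting $\varepsilon\to0$ in (B.1) therefore bounds the exponent of this region by $\Sigma_{dS}$. The matching lower bound follows from the pointwise limit of $N^{-1}\ln\mathcal N_1$ and Fatou's lemma. Together with (5.4) and $\Sigma_{dS}>-\ln4$, this proves (5.5).
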